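\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1.2in,top=1in,right=1.2in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cf}{\textit{cf.}~}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Global generation by counting monomials]
{Global generation of test ideals in characteristic $p>0$ by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

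\begin{abstract}
Suppose that $(X,\Delta)$ is an $n$-dimensional projective pair over an
$F$-finite field, that $M$ is ample and globally generated, and that
$L-K_X-\Delta$ is big and nef. Schwede proved that
$\tau(X,\Delta)\otimes\cO_X(L+nM)$ is globally generated. We deduce this from
Noether normalization, division with remainder and the definition of the test
ideal. The proof needs no vanishing theorem, no Castelnuovo--Mumford regularity
and no reduction to index prime to $p$. It also gives generation by the
canonical subspace $S^0$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X$ is a normal projective variety of dimension $n$, with a
boundary $\Delta\geq0$ for which $K_X+\Delta$ is $\bQ$-Cartier. In
characteristic zero, Nadel vanishing and Castelnuovo--Mumford regularity show
that an explicit adjoint twist of the multiplier ideal is globally generated
\cite[Proposition 9.4.26]{Laz}. Nadel vanishing fails in characteristic $p>0$.
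Nevertheless, K.~Schwede showed that this consequence of it holds for the test
ideal $\tau(X,\Delta)$. Our purpose is to give an elementary proof of his result.

\begin{theorem*}[Theorem \ref{thm.Main}; {\cite[Corollary 4.5]{Sch14}}]
Let $X$ be a normal projective variety of dimension $n$ over an $F$-finite field,
and let $\Delta\geq 0$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. Let
$L$ and $M$ be Cartier divisors, with $L-K_X-\Delta$ big and nef and with $M$
ample and globally generated. Then the sheaf
\[
\tau(X,\Delta)\otimes\cO_X(L+mM)
\]
is generated by global sections for every $m\geq n$. For a strongly $F$-regular
pair, this says that $|L+mM|$ has no base points.
\end{theorem*}

The proof in \cite{Sch14} extends an argument of D.~Keeler \cite{Kee} and N.~Hara
for a case of Fujita's conjecture due to K.~Smith \cite{Smi}. It perturbs $\Delta$
twice, first to make $L-K_X-\Delta$ ample and then to make the index of
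$K_X+\Delta$ prime to $p$, relying each time on the stability of test ideals
under small perturbations. The sheaf then becomes a quotient of a Frobenius
pushforward, to which Serre vanishing and Mumford's regularity theorem apply. The
generalizations in \cite[Theorem 4.1]{Mus} and \cite[Proposition 4.1]{Sat}
combine regularity with Fujita vanishing. In \cite{ST}, and in mixed
characteristic in \cite{HLS}, regularity is replaced by a Skoda-type complex,
again used together with a vanishing theorem.

We keep the idea of producing sections as traces of Frobenius, but we write those
sections down. Put $q=p^e$. The affine open set where a section of $M$ is
non-zero is finite over affine $n$-space, by means of functions
$t_1,\dots,t_n$ with poles bounded by $M$. Its coordinate ring is therefore
generated over the $q$-th powers by a fixed finite set times the monomials
$t_1^{v_1}\cdots t_n^{v_n}$ with all $v_i<q$. These monomials have degree at most
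$nq$, which accounts for the twist by $nM$. To pass from here to the theorem we
use only the minimality of the test ideal, twice.

Such monomial counts have a long history. They underlie the contraction argument
of G.~Anderson \cite{And} and the degree bounds for test ideals in
\cite[Proposition 3.2]{BMS}, \cite[Section 4]{BSTZ} and \cite{Bli}. Closest to
our use of them is the work of M.~Musta\c{t}\u{a} and Schwede \cite{MS}. They
show that the Frobenius--Seshadri constant of $M$ at a smooth point is at least
$1/n$, and they generate adjoint line bundles on smooth varieties by tracing
sections that separate Frobenius jets. Counting on a Noether normalization,
rather than in local coordinates, lets us treat singular points and arbitrary
coherent sheaves as well.

Schwede's theorem has a finer form. When the index of $K_X+\Delta$ is prime to
$p$, the subspace $S^0$ of Frobenius-stable sections already generates, and if
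$L-K_X-\Delta$ is ample then the same is true for the non-$F$-pure ideal
$\sigma(X,\Delta)$. We recover both statements in Corollary \ref{cor.S0}. In
Section \ref{sec.Remarks} we indicate the scope of the method.

\section{Preliminaries}
\label{sec.Prelim}

We work over an $F$-finite field $k$ of characteristic $p>0$, and $F$ denotes the
absolute Frobenius. In this section $X$ is a normal integral projective
$k$-scheme, $\Delta\geq0$ is a $\bQ$-divisor, and $\Gamma:=K_X+\Delta$ is
$\bQ$-Cartier, of any index.

For a coherent subsheaf $\cG$ of the function field $K(X)$ and a $\bQ$-divisor
$B$, write
\[
\cG(B):=\cG\cdot\cO_X(\lfloor B\rfloor)\subseteq K(X).
\]
Then $\cG(B)(B')\subseteq\cG(B+B')$. If $B'$ is Cartier, both sides equal
$\cG(B)\otimes\cO_X(B')$. We need two standard facts about positivity.
\begin{itemize}
\item[(P1)] If $A$ is an ample $\bQ$-Cartier $\bQ$-divisor, then $\cG(B+lA)$ is
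globally generated for all integers $l\gg0$. To see this, choose $r>0$ with $rA$
Cartier and apply the definition of ampleness of $\cO_X(rA)$ to the sheaves
$\cG(B+vA)$ for $0\leq v<r$.
\item[(P2)] If $N$ is a big and nef $\bQ$-Cartier $\bQ$-divisor, there is an
effective Cartier divisor $E$ such that $lN-E$ is ample for all $l\gg0$.
Kodaira's lemma gives this for one $l$, and adding a nef divisor preserves
ampleness, \cf\cite[Corollaries 2.2.7 and 1.4.10]{Laz}.
\end{itemize}

Identify $\omega_X$ with $\cO_X(K_X)$. At the generic point, the trace
$F_*\omega_X\to\omega_X$ is a non-zero additive map $\Tr\colon K(X)\to K(X)$
satisfying $\Tr(a^pb)=a\Tr(b)$. In particular it is surjective. We write
$\Tr^e(\cG)$ for the image of the $\cO_X$-linear map
$\Tr^e\colon F^e_*\cG\to K(X)$. This image is coherent, and it is non-zero if
$\cG$ is. The identity $a\Tr^e(b)=\Tr^e(a^{p^e}b)$ gives
\begin{equation}
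\label{eq.Projection}
\Tr^e(\cG)(B)\subseteq\Tr^e\big(\cG(p^eB)\big),
\quad\text{with equality if $B$ is Cartier.}
\end{equation}

By duality for $F^e$, the local maps
$F^e_*\cO_X(\lceil(p^e-1)\Delta\rceil)\to\cO_X$ are exactly the maps
$b\mapsto\Tr^e(hb)$ with $h$ a local section of $\cO_X((1-p^e)\Gamma)$. The sum
of the images of an ideal sheaf $J$ under these maps is thus the ideal sheaf
\[
\Phi_e(J):=\Tr^e\big(J((1-p^e)\Gamma)\big).
\]
The operation $\Phi_e$ preserves inclusions and sums. For an effective Cartier
divisor $E$, possibly zero, \eqref{eq.Projection} and the equality
$(1-p^e)+p^e(1-p^i)=1-p^{i+e}$ yield
\begin{equation}
\label{eq.Compose}
\Phi_i\big(\Phi_e(J)(-E)\big)\subseteq\Phi_{i+e}\big(J(-p^eE)\big).
\end{equation}

\begin{definition}
\label{def.Tau}
The \emph{test ideal} $\cT=\tau(X,\Delta)$ is the smallest non-zero ideal sheaf
$J$ satisfying $\Phi_e(J)\subseteq J$ for all $e>0$.
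\end{definition}

\begin{remark}
This is the usual definition; see \cite{Sch10} for existence. In \cite{Sch14} the
same sheaf is introduced as $\tau(\omega_X,\Gamma)$. On an affine chart with
$K_X\geq0$, that is the smallest non-zero submodule of $\cO_X(K_X)$ stable under
the maps $\Tr^e(h\,\cdot\,)$ above. Since $\cO_X$ is one such submodule, the two
definitions agree.
\end{remark}

The following well-known restatement of minimality is all that we use about test
ideals.

\begin{lemma}[{\cf\cite[Lemma 2.1]{HT}}]
\label{lem.Minimal}
Suppose that $J\subseteq\cT$ is a non-zero ideal sheaf and $e_0>0$. Then
$\cT=\sum_{e\geq e_0}\Phi_e(J)$.
\end{lemma}

\begin{proof}
The sum is non-zero and lies in $\cT$. By \eqref{eq.Compose} with $E=0$, every
$\Phi_i$ sends it into itself. Hence it contains $\cT$.
\end{proof}

\section{A motivating computation and the general case}
\label{sec.Monomials}

Put $q=p^e$, and consider first a standard chart $\Spec k[t_1,\dots,t_n]$ of
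$\bP^n$. Dividing each exponent by $q$ writes any monomial as a $q$-th power times
a monomial of degree at most $n(q-1)$. The second factor extends to a global
section of $\cO(nq)$. Hence $F^e_*\cO(nq)$ is globally generated. Noether
normalization carries this over to any projective scheme, at the cost of a twist
that does not depend on $e$.

\begin{lemma}
\label{lem.Monomials}
Suppose that $X$ is a projective $k$-scheme of dimension $n$ and that $M$ is an
ample, globally generated Cartier divisor. Then there is an integer $c\geq0$ with
the following property. If $\cG$ is a coherent sheaf and $\cG(-cM)$ is globally
generated, then for every $e>0$ the $\cO_X$-module $F^e_*\big(\cG(p^enM)\big)$ is
globally generated.
\end{lemma}

\begin{proof}
Finitely many open sets $U=\{s\neq0\}$, with $s\in H^0(X,\cO_X(M))$, cover $X$. It
is enough to prove generation over one such $U$ for all large $c$. Put
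$R=\cO_X(U)$ and
\[
R_l:=s^{-l}H^0(X,\cO_X(lM))\subseteq R.
\]
These $k$-vector spaces increase with $l$, have union $R$, and satisfy
$R_lR_{l'}\subseteq R_{l+l'}$. The morphism defined by $|M|$ is finite, so
$U=\Spec R$ and $R$ is finite over $k[R_1]$. We claim that for large $c$ and all
$q=p^e$,
\begin{equation}
\label{eq.Span}
R\ \text{ is spanned over $k$ by the products }\ a^qf,
\qquad a\in R,\quad f\in R_{nq+c}.
\end{equation}

Because $a\mapsto a^q$ is additive, this span commutes with extension of $k$. So
in proving the claim we may take $k$ infinite. Noether normalization, in its
linear form \cite[Chapter 5, Exercise 16]{AM}, then gives $t_1,\dots,t_n\in R_1$
such that $k[R_1]$, and hence $R$, is finite over $k[t_1,\dots,t_n]$. Take $c$ so
large that $R_c$ contains a set of module generators. Then $R$ is spanned by the
elements $t^ur$ with $u\in\mathbb N^n$ and $r\in R_c$. Write $u=qw+v$ with
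$0\leq v_i<q$. We get $t^ur=(t^w)^q\cdot t^vr$ with $t^vr\in R_{nq+c}$, which
proves \eqref{eq.Span}.

Now let $g_j$ be global sections generating $\cG(-cM)$. Over $U$, the sections
$g_js^{nq+c}$ generate $\cG(qnM)$ as an $R$-module. By \eqref{eq.Span}, the
sections $g_j\cdot(fs^{nq+c})$ with $f\in R_{nq+c}$ generate it when $R$ acts
through $q$-th powers. In other words, they generate $F^e_*(\cG(qnM))$ over $U$.
They extend to $X$ by the definition of $R_{nq+c}$.
\end{proof}

Statements of this kind are usually derived from regularity; see
\cite{Kee} and \cite[Lemma 3.4]{Eji}.

\section{Pairs and global generation}
\label{sec.Generation}

We return to the notation of Section \ref{sec.Prelim}. In order to record which
sections generate, we give them a name.

\begin{definition}
For an ideal sheaf $J$, a Cartier divisor $D$ and $e>0$, set
\[
V_e(J,D):=\Tr^e\Big(H^0\big(X,J(p^eD+(1-p^e)\Gamma)\big)\Big).
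\]
By \eqref{eq.Projection}, this is a $k$-subspace of $H^0(X,\Phi_e(J)(D))$.
\end{definition}

\subsection{Global generation of the test ideal}

\begin{theorem}
\label{thm.Main}
Suppose that $X$ is a normal projective variety of dimension $n$ over $k$, that
$\Delta\geq0$, and that $\Gamma=K_X+\Delta$ is $\bQ$-Cartier. Further suppose that
$L$ and $M$ are Cartier divisors, with $N:=L-\Gamma$ big and nef and with $M$
ample and globally generated. Let $D=L+mM$ with $m\geq n$. Then
$\cT(D)=\tau(X,\Delta)\otimes\cO_X(D)$ is globally generated. More precisely, for
any $e_0>0$ it is generated by $\sum_{e\geq e_0}V_e(\cT,D)$.
\end{theorem}

\begin{proof}
Replacing $L$ by $L+(m-n)M$, we may assume that $m=n$. Let $c$ be as in Lemma
\ref{lem.Monomials}. By (P2), there are an effective Cartier divisor $E$ and an
integer $i_0\geq e_0$ such that $p^iN-E$ is ample for all $i\geq i_0$. Put
\[
\cG_{i,e}:=\cT\big(\Gamma+p^e(p^iN-E)\big).
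\]
By (P1), for each $i\geq i_0$ there is an $e_i>0$ such that $\cG_{i,e}(-cM)$ is
globally generated for all $e\geq e_i$.

Apply Lemma \ref{lem.Minimal} first to $\cT(-E)$ and then, inside each summand,
to $\cT$. Together with \eqref{eq.Compose}, this gives
\begin{align*}
\cT=\sum_{i\geq i_0}\Phi_i\big(\cT(-E)\big)
&=\sum_{i\geq i_0}\sum_{e\geq e_i}\Phi_i\big(\Phi_e(\cT)(-E)\big)\\
&\subseteq\sum_{i\geq i_0}\sum_{e\geq e_i}\Phi_{i+e}\big(\cT(-p^eE)\big)
\subseteq\cT.
\end{align*}
So equality holds throughout. Twist the last sum by $D$, using
\eqref{eq.Projection} and the identity
\[
(1-p^{i+e})\Gamma-p^eE+p^{i+e}D=\Gamma+p^e(p^iN-E)+p^{i+e}nM.
\]
The result is
\[
\cT(D)=\sum_{i\geq i_0}\sum_{e\geq e_i}\Tr^{i+e}\big(\cG_{i,e}(p^{i+e}nM)\big).
\]
Each summand is a quotient of $F^{i+e}_*\big(\cG_{i,e}(p^{i+e}nM)\big)$, which is
globally generated by Lemma \ref{lem.Monomials}. Hence $\cT(D)$ is generated by
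the traces of the global sections of these sheaves. Since $E\geq0$, those traces
lie in $V_{i+e}(\cT,D)$, and $i+e\geq e_0$.
\end{proof}

\subsection{Global generation by $S^0$}

Suppose now that the index of $\Gamma$ is prime to $p$, and fix $g>0$ such that
$(p^g-1)\Gamma$ is Cartier. The \emph{non-$F$-pure ideal} $\sigma(X,\Delta)$ is
the largest ideal sheaf $J$ with $\Phi_g(J)=J$. For $J$ equal to $\tau(X,\Delta)$
or $\sigma(X,\Delta)$, the canonical subspace of \cite[Definition 4.1]{Sch14} is,
in our notation,
\[
S^0\big(X,J\otimes\cO_X(D)\big)=\bigcap_{j>0}V_{jg}(J,D).
\]

\begin{corollary}[{\cite[Theorem 4.3 and Remark 4.7]{Sch14}}]
\label{cor.S0}
In the situation of Theorem \ref{thm.Main}, suppose that the index of $\Gamma$ is
prime to $p$, and that either
\begin{itemize}
\item[(i)] $J=\tau(X,\Delta)$, or
\item[(ii)] $J=\sigma(X,\Delta)$ and $N$ is ample.
\end{itemize}
Then $S^0(X,J\otimes\cO_X(D))$ globally generates $J\otimes\cO_X(D)$.
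\end{corollary}

\begin{proof}
The divisor $D_j:=p^{jg}D+(1-p^{jg})\Gamma$ is Cartier. Whenever
$\Phi_a(J)\subseteq J$, we therefore have
\[
V_{jg+a}(J,D)=\Tr^{jg}\big(V_a(J,D_j)\big)
\subseteq\Tr^{jg}\big(H^0(X,J(D_j))\big)=V_{jg}(J,D).
\]
Taking $a=g$ shows that the finite-dimensional spaces $V_{jg}(J,D)$ decrease with
$j$. So they equal $S^0$ for $j\gg0$.

In case (i) every $a>0$ is allowed. Thus $V_e(J,D)\subseteq S^0$ for all $e\gg0$,
and Theorem \ref{thm.Main} applies.

In case (ii), the equality in \eqref{eq.Projection} shows that $\Phi_{jg}$ is the
$j$-th iterate of $\Phi_g$, so $\Phi_{jg}(J)=J$. Hence $\Tr^{jg}$ maps
$F^{jg}_*(J(D_j))$ onto $J(D)$. Now $D_j=\Gamma+p^{jg}N+p^{jg}nM$, and
$J(\Gamma+p^{jg}N-cM)$ is globally generated for $j\gg0$ by (P1). By Lemma
\ref{lem.Monomials}, so is $F^{jg}_*(J(D_j))$. Therefore $V_{jg}(J,D)=S^0$
generates $J(D)$.
\end{proof}

\section{Further remarks}
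\label{sec.Remarks}

Lemma \ref{lem.Monomials} assumes nothing about singularities, so it applies
directly to Cartier modules. Let $X$ and $M$ be as in that lemma, let $\cF$ be a
coherent sheaf with a surjection $F^g_*\cF\to\cF$, and let $A$ be an ample Cartier
divisor. For $e$ a large multiple of $g$, the sheaf $\cF(A+nM)$ is a quotient of
$F^e_*\big(\cF(p^eA+p^enM)\big)$, and so it is globally generated. This recovers
\cite[Theorem 2.5]{Pat}, \cf\cite[Section 6]{Sch14}. For $X$ an $F$-injective
variety and $\cF=\omega_X$, it gives the case of Fujita's freeness conjecture in
which the ample divisor is globally generated \cite{Smi,Kee}.

Our argument concerns global generation only. We do not address the separate
results of \cite[Section 5]{Sch14} on lifting sections from $F$-pure centers,
which use Serre vanishing.

\end{document}
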